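\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\eps}{{\boldsymbol\epsilon}}
\newcommand{\q}{{\bf q}}
\newcommand{\p}{{\bf p}}
\newcommand{\A}{{\bf A}}
\newcommand{\M}{{\bf M}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\Tr}{\operatorname{Tr}}
\begin{document}

\title{Exact boundary terms in the trace formula\\ of the baker's map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove, for every period and every symbol, the trace formula with
$\log\hbar$ terms that Toscano, Vallejos and Saraceno conjectured for the
quantum baker's map. The coefficient of the logarithm is found in closed
form and the constant term is determined. The remainder is of order $\hbar$
up to logarithms, and stays small up to times proportional to
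$|\log\hbar|$. The results hold for any number of branches and any boundary
phases.
\end{abstract}

\section{Introduction}

For a smooth chaotic map, the traces of the quantum propagator are given to
leading order by Gutzwiller's sum over periodic orbits. Discontinuities can
add terms that are larger than this sum. Here we determine these terms for
the baker's map, whose fixed point lies where two lines of discontinuity
cross.

The periodic orbit sum of the quantum baker \cite{BAV,SAR} was obtained in
Ref.~\cite{OZS}. Saraceno and Voros \cite{SAV} then found terms in $\log N$,
with $N=1/(2\pi\hbar)$, in the first two traces (see also \cite{LAK}).
Toscano, Vallejos and Saraceno \cite{TVS} attributed them to stationary
paths at a vertex of the space of paths. They conjectured that every symbol
$\eps$, of any length $L$, adds $a_\eps\log N+b_\eps$ to the Gutzwiller
term. They had $a_\eps$ analytically for $L\le2$ and from numerical fits for
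$L=3$, and $b_\eps$ only for $L=1$. As far as we know, the problem has
remained in that state. Later semiclassical work quotes the anomalous terms
or omits them \cite{TAN,CVA,ERM}, and the rigorous results of
Refs.~\cite{DNW,DYJ} cut the discontinuities away.

Our main result is a proof of the conjecture, together with the value
\begin{equation}
a_\eps=\frac{(-1)^k}{4\pi^2}\,
\frac{\Gamma(L-k-i\lambda)\,\Gamma(k+i\lambda)}{(L-1)!}\,,
\qquad \lambda=\frac{L\log D}{2\pi}\,.
\label{agamma}
\end{equation}
Here $2k$ is the number of changes of digit in $\eps$, read cyclically, and
$D$ is the number of branches ($D=2$ for the usual map). We also obtain a
formula for $b_\eps$ and a bound on the remainder that is uniform in $L$.

We use the symbolic decomposition of Ref.~\cite{SAV}, the Poisson
transformation of Ref.~\cite{LUO} and the vertex paths of Ref.~\cite{TVS}.
The vertex is evaluated by a Mellin transformation, a device familiar from
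the theory of Wiener--Hopf operators with discontinuous symbols
\cite{LAW,SOB}. The trace of a dilation with cutoffs in position and
momentum was studied by Connes \cite{CON}.

The plan is the following. Section 2 recalls the map. Section 3 writes the
traces as path sums and states the result in full. Section 4 separates the
contributions of the periodic orbit, the faces and the vertex, and evaluates
them. Section 5 draws the consequences for the full traces. Two estimates
used in Section 4 are proved in Appendix A, and the constants of the first
two traces are worked out in Appendix B.

\section{Review of the classical and quantum map}

The baker's map with $D\ge2$ branches acts on the unit square by
$q\to Dq-e$, $p\to(p+e)/D$, where $e$ is the integer part of $Dq$. A symbol
is a vector $\eps=(\epsilon_0,\dots,\epsilon_{L-1})$ of digits in
$\{0,\dots,D-1\}$, with indices taken modulo $L$. Define the matrix $\A$ by
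\begin{equation}
(\A\q)_j=Dq_j-q_{j+1}\,,\qquad \Delta\equiv\det\A=D^L-1\,.
\end{equation}
We use the maximum norm for vectors. Then $|\A|\le D+1$ and
$|\A^{-1}|\le1$, and likewise for the transpose $\A^t$. The periodic orbit
labeled by $\eps$ and its action are
\begin{equation}
\q^*=\A^{-1}\eps\,,\qquad \p^*=(\A^t)^{-1}\eps\,,\qquad
S_\eps=\eps\cdot\q^*\,.
\end{equation}

We call $\eps$ a \emph{corner} symbol if all its digits are $0$ or $D-1$.
For $D=2$ every symbol is of this kind. In a corner symbol we put
$\sigma_j=+$ if $\epsilon_j=0$ and $\sigma_j=-$ otherwise, so that
$\sigma_j\ne\sigma_{j+1}$ for exactly $2k$ indices. The two corner symbols
with $k=0$ are \emph{singular}. All other symbols are \emph{regular}.

We shall need the solutions of $\A\q\in\Z^L$ in the closure of the box
\[
\Lambda=\prod_j\,[\epsilon_j/D,(\epsilon_j+1)/D)\,.
\]
One of them is $\q^*$, since $q_j^*=0.\epsilon_j\epsilon_{j+1}\ldots$ in
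base $D$. An interior solution has $Dq_j-\epsilon_j$ and $q_{j+1}$ both in
$(0,1)$, so it equals $\q^*$. A solution on the boundary has some $Dq_j$
integer, and then all its coordinates are integers. This happens only for a
corner symbol, at the vertex ${\bf v}=\eps/(D-1)$. The points $\q^*$ and
${\bf v}$ coincide only for singular symbols. Now put
\begin{equation}
\delta=\tfrac14D^{-L-1}\,.
\end{equation}
All solutions have coordinates in $\Z/\Delta$. Hence a solution that is not
on the boundary of $\Lambda$ is more than $4\delta$ away from it. The same
statements hold for $\A^t\p\in\Z^L$.

For the quantum map, let $N$ be a multiple of $D$ and fix boundary phases
$\alpha,\beta\in[0,1)$. Momenta and positions take the values
$(m+\alpha)/N$ and $(n+\beta)/N$, with $0\le m,n<N$. The propagator is
\begin{equation}
B=G_N^{-1}\,{\rm diag}(G_{N/D},\dots,G_{N/D})\,,\qquad
(G_N)_{mn}=\frac{e^{-2\pi i(m+\alpha)(n+\beta)/N}}{\sqrt N}\,.
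\end{equation}
The quantization of Ref.~\cite{BAV} has $\alpha=\beta=0$, and that of
Refs.~\cite{SAR,TVS} has $\alpha=\beta=\frac12$. Let $B_e$ be obtained by
keeping only the block $e$. For $p,q\in[e/D,(e+1)/D)$,
\begin{equation}
\langle p|B_e|q\rangle=\sqrt{D/N}\;e^{-2\pi iN(Dpq-ep-eq)}\,,
\label{block}
\end{equation}
and the other elements vanish.

\section{Path sum formulation}

The trace of $B^L$ is the sum of the partial traces
$\Tr B^L_\eps=\Tr(B_{\epsilon_{L-1}}\cdots B_{\epsilon_0})$. By
(\ref{block}),
\begin{equation}
\Tr B^L_\eps=\frac{D^{L/2}}{N^L}\sum_{\q,\p\in\Lambda}
e^{2\pi iNS_\eps}\,e^{-2\pi iN(\p-\p^*)\cdot\A(\q-\q^*)}\,,
\label{pathsum}
\end{equation}
where $\q$ and $\p$ run over their grids. On the grids the summand equals
$\zeta\,e^{-2\pi iN\p\cdot\A\q}$, with
$\zeta=\exp[2\pi i(\alpha+\beta)\sum_j\epsilon_j]$.

For a corner symbol we move the origin of $\q$ and $\p$ to ${\bf v}$,
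keeping the names $\Lambda,\q^*,\p^*$ for the translated objects. The shift
changes $N\p\cdot\A\q$ by $(\alpha+\beta)\sum_j\epsilon_j$ modulo one, so
that $\zeta=1$ in the new coordinates. The box becomes
$\Lambda=\prod_jI_{\sigma_j}$, with $I_+=[0,1/D)$ and $I_-=[-1/D,0)$. It
lies in the orthant $\mathcal C=\prod_j\R_{\sigma_j}$, where
$\R_+=[0,\infty)$ and $\R_-=(-\infty,0)$.

Throughout, $C$ denotes constants that depend only on $D$. We write
$x\simeq y$ when
\begin{equation}
|x-y|\le C^L\E(N)\,,\qquad
\E(N)=\frac1N\Big(1+\frac{\log N}{L}\Big)^{L-1}.
\label{error}
\end{equation}
The result to be proved is that, \emph{for all $L$, $\eps$, $\alpha$,
$\beta$ and $N$,}
\begin{equation}
\boxed{\;\Tr B^L_\eps\simeq\G_\eps+a_\eps\log N+b_\eps\;}
\label{main}
\end{equation}
The Gutzwiller term is $\G_\eps=D^{L/2}e^{2\pi iNS_\eps}/\Delta$ for regular
symbols and $\G_\eps=0$ for singular ones. If $\eps$ is not a corner symbol,
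$a_\eps=b_\eps=0$. For a corner symbol $a_\eps$ is given by (\ref{agamma}),
which the reflection formula for $\Gamma$ turns into
\begin{equation}
a_\eps=\frac{D^{L/2}}{2\pi i\,\Delta}\;\frac1{(L-1)!}
\prod_{j=1-k}^{L-k-1}(j-i\lambda)\,.
\label{aprod}
\end{equation}

The constant involves two $N$-independent matrices on $\ell^2(\Z+\theta)$,
\begin{equation}
\langle x'|\mathcal B_\pm|x\rangle=\sqrt D\;1_{\R_\pm}(x)
\int_{I_\pm}e^{2\pi ip(x'-Dx)}\,dp\,,
\label{Binf}
\end{equation}
which are contractions by Bessel's inequality. With $\bar\eps$ the reversed
symbol,
\begin{align}
b_\eps&=d^{\,\beta}_\eps+d^{\,\alpha}_{\bar\eps}-c_\eps\,,\label{b}\\
d^{\,\theta}_\eps&=\lim_{R\to\infty}\Big[
\sum_{x\in\Z+\theta,\ |x|\le R}
\langle x|\mathcal B_{\sigma_{L-1}}\cdots\mathcal B_{\sigma_0}|x\rangle
-a_\eps\log R\Big]\,.\label{d}
\end{align}
The existence of this limit is part of the result. The number $c_\eps$ is
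the one-dimensional integral (\ref{c}) below.

To prove (\ref{main}) we compare the path sum with simpler ones. A
\emph{$q$-weight} is an expression $X=f(\q)\,d\nu(\p)$ and a
\emph{$p$-weight} is an expression $Y=g(\p)\,d\nu'(\q)$, where $f,g$ are
functions and $\nu,\nu'$ are measures. Thus $X$ records the range of the
positions and the discreteness of the momenta, and $Y$ does the opposite.
For real $N\ge1$ define the bilinear form
\begin{equation}
T_N[X,Y]=\zeta\,D^{L/2}N^L\iint X\,Y\,e^{-2\pi iN\p\cdot\A\q}\,.
\end{equation}
Let $d\mu^\theta$ give mass $1/N$ to each point of $(\Z+\theta)/N$, in each
coordinate. We use three pairs of weights:
\begin{equation}
\begin{aligned}
X^B&=1_\Lambda(\q)\,d\mu^\alpha(\p)\,,&
Y^B&=1_\Lambda(\p)\,d\mu^\beta(\q)\,,\\
X^V&=1_\Lambda(\q)\,d\p\,,&
Y^V&=1_\Lambda(\p)\,d\q\,,\\
X^\infty&=1_{\mathcal C}(\q)\,1_{|q_0|\le1}\,d\p\,,\qquad&
Y^\infty&=1_{\mathcal C}(\p)\,1_{|p_{L-1}|\le1}\,d\q\,.
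\end{aligned}
\end{equation}
The last two pairs are set to zero if $\eps$ is not a corner symbol. The
partial trace is $T_N[X^B,Y^B]$, and $T_N[X^V,Y^V]$ is the vertex integral
of Ref.~\cite{TVS}.

Integrals over $\mathcal C$ are defined by truncating all coordinates and
then removing the truncation. Putting $x_j=Nq_j$ gives
\begin{equation}
T_N[X^\infty,Y^B]=\sum_{x\in\Z+\beta,\ |x|\le N}
\langle x|\mathcal B_{\sigma_{L-1}}\cdots\mathcal B_{\sigma_0}|x\rangle\,.
\label{face}
\end{equation}
The same expression, with $\alpha$ and $\bar\eps$, gives
$T_N[X^B,Y^\infty]$.

Next consider $L^2(\R)$ with $\langle q|p\rangle=e^{2\pi ipq}$. Let $Q_\pm$
and $P_\pm$ project on $q\in\R_\pm$ and $p\in\R_\pm$, and let
$(\mathcal D\phi)(q)=D^{-1/2}\phi(q/D)$. Rescaling $\p$ by $N$ gives
\begin{equation}
T_N[X^\infty,Y^\infty]=\Tr\big(1_{|q|\le1}\,1_{|p|\le N}\,W\big),\quad
W=(P_{\sigma_{L-1}}\mathcal DQ_{\sigma_{L-1}})\cdots
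(P_{\sigma_0}\mathcal DQ_{\sigma_0}).
\label{corner}
\end{equation}
In both (\ref{face}) and (\ref{corner}) the truncated products are
contractions that converge strongly, and they are traced against a fixed
trace class operator. The limits therefore exist and do not depend on how
the truncation is removed.

\section{The semiclassical trace formula}

We first isolate the stationary paths. Fix a smooth function $\psi$, with
$0\le\psi\le1$, equal to one on $[-1,1]$ and supported in $(-2,2)$. Put
$\psi_\delta(u)=\psi(u/\delta)$ and
$\tilde\psi_\delta(u)=\sum_n\psi_\delta(u-n)$. Define
\[
\Psi(\q)=\prod_j\psi_\delta\big((\A\q)_j\big)\,,\qquad
\Phi(\p)=\prod_j\psi_\delta\big((\A^t\p)_j\big)\,.
\]
These functions equal one within $\delta/(D+1)$ of the origin and vanish
beyond $2\delta$. The neighbourhood of a regular periodic orbit carries the
weights
\[
X^R=\Psi(\q-\q^*)\,d\mu^\alpha(\p)\,,\qquad
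Y^R=\Phi(\p-\p^*)\,d\mu^\beta(\q)\,.
\]
For singular symbols we put $X^R=Y^R=0$.

Call the one-dimensional measures $dp$, $d\mu^\theta$ and $d\mu^\theta-dp$
\emph{elementary}. Their sets of Poisson integers are $\{0\}$, $\Z$ and
$\Z\setminus\{0\}$, respectively. A $q$-weight is \emph{non-stationary} if
it is a sum of at most $3L^2$ terms $\pm1_J(\q)f(\q)\,d\nu(\p)$ with the
following properties.
\begin{itemize}
\item $J\subset[-1,1]^L$ is a box, and $\nu$ is a product of elementary
measures $\nu_j$.
\item $f=\prod_jf_j((\A\q)_j)$, where each $f_j$ is one of $1$,
$\psi_\delta$, $1-\psi_\delta$, $\tilde\psi_\delta$, $1-\tilde\psi_\delta$.
\item For some index $l$, on the support of $f$, the number $(\A\q)_l$ stays
at least $\delta$ away from the Poisson integers of $\nu_l$.
\end{itemize}
Non-stationary $p$-weights are defined in the same way with $\A^t$. Appendix
A proves two estimates.
\begin{itemize}
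\item[(N)] If $X$ and $Y$ are both non-stationary, then $T_N[X,Y]\simeq0$
for real $N\ge1$.
\item[(R)] If $N$ is a multiple of $D$, then
$T_N[X^R,Y^B-Y^V]\simeq\G_\eps$ and $T_N[X^R,Y^R]\simeq\G_\eps$. If
$|g|\le1$ and $g(\p)=0$ for $|\p|<\delta$, then
$T_N[X^R,g(\p)\,d\q]\simeq0$ for real $N\ge1$. The same holds with positions
and momenta exchanged.
\end{itemize}

Write $\Psi^*=\Psi(\q-\q^*)$ for regular symbols and $\Psi^*=0$ otherwise.
For a corner symbol,
\begin{equation}
X^B-X^V-X^R=1_\Lambda\big[(1-\Psi-\Psi^*)\,d\mu^\alpha
+\Psi\,(d\mu^\alpha-d\p)-(1-\Psi)\,d\p\big]\,.
\label{split}
\end{equation}
By Section 2, $\Psi+\Psi^*=\prod_j\tilde\psi_\delta((\A\q)_j)$ on $\Lambda$.
Each of the three terms thus contains a difference of two products, and we
expand it by
\[
\prod_jx_j-\prod_jy_j
=\sum_l\Big(\prod_{j<l}y_j\Big)(x_l-y_l)\Big(\prod_{j>l}x_j\Big)\,.
\]
In the first term $(\A\q)_l$ then avoids $\Z$. In the second it avoids
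$\Z\setminus\{0\}$, and in the third it avoids $0$. So (\ref{split}) is
non-stationary, for every real $N\ge1$. For the other symbols
$X^B-X^R=1_\Lambda(1-\Psi^*)\,d\mu^\alpha$ is non-stationary for the same
reason. The $p$-weights are treated alike.

Applying (N) to $X^B-X^V-X^R$ and $Y^B-Y^V-Y^R$, and (R) to the three
remaining terms, we obtain
\begin{equation}
T_N[X^B-X^V,\,Y^B-Y^V]\simeq\G_\eps+\G_\eps-\G_\eps=\G_\eps\,.
\label{second}
\end{equation}
If $\eps$ is not a corner symbol, this is already (\ref{main}). For a corner
symbol it identifies the infinite families sought in Ref.~\cite{TVS}. The
Poisson integrals are labeled by two integer vectors, and the anomalous
terms come from those integrals in which at least one of the two vectors has
its vertex value.

From now on $\eps$ is a corner symbol, and we pass from the box to the
orthant. Write $X^\infty-X^V=\sum_{n\ge0}X_n$, where $X_0$ is the part with
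$|\q|\le1$ and $X_n$ the part with $2^{n-1}<|\q|\le2^n$. Write likewise
$Y^\infty-Y^V=\sum_mY_m$.

The substitution $\q\to2^n\q$ turns $T_N$ into $T_{2^nN}$. It leaves the
form of the $p$-weight unchanged, its mesh being now $1/(2^nN)$. It carries
the support of $X_n$ to a disjoint union of at most $L$ boxes in $[-1,1]^L$
on which $|\q|\ge1/D$. There $1=1-\Psi$, so the rescaled $X_n$ is
non-stationary. The same applies to $Y_m$. Estimate (N) and the last part of
(R) give
\begin{equation}
\begin{gathered}
|T_N[X_n,Y^B-Y^V]|\le C^L\E(2^nN)\,,\qquad
|T_N[X^B-X^V,Y_m]|\le C^L\E(2^mN)\,,\\
|T_N[X_n,Y_m]|\le C^L\E(2^{n+m}N)\,.
\end{gathered}
\label{shells}
\end{equation}
Since $1+u\le2e^{u/2}$, we have $\E(RN)\le2^LR^{-1/2}\E(N)$ for $R\ge1$. The
bounds (\ref{shells}) can therefore be summed, and (\ref{second}) remains
true with $X^\infty,Y^\infty$ in place of $X^V,Y^V$. That is,
\begin{equation}
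\Tr B^L_\eps\simeq\G_\eps+T_N[X^\infty,Y^B]+T_N[X^B,Y^\infty]
-T_N[X^\infty,Y^\infty]\,.
\label{three}
\end{equation}

We call the two middle terms the face terms and the last one the vertex
term. Each face term differs from the vertex term asymptotically by a
constant. To see this, let $U(N)=T_N[X^B-X^\infty,Y^\infty]$. For
$N\le N'\le2N$, a rescaling of $\p$ gives
\[
U(N')-U(N)=T_N\big[X^B-X^\infty,\;
1_{\mathcal C}(\p)\,1_{1<|p_{L-1}|\le N'/N}\,d\q\big]\,.
\]
This $p$-weight splits into dyadic pieces with the same properties as the
$Y_m$. By (\ref{shells}), $U(N')\simeq U(N)$. Summing over successive
doublings shows that $U$ has a limit and that
\begin{equation}
U(N)\simeq U(\infty)\,.
\label{U}
\end{equation}
The other face term is handled in the same way.

It remains to evaluate the vertex term (\ref{corner}). All the factors of
$W$ commute with dilations, so we use the Mellin basis
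$|q|^{-1/2+is}1_{\R_\sigma}(q)$, with $s$ real and $\sigma=\pm$. The
operator $\mathcal D$ multiplies such a function by $D^{-is}$. Its Fourier
transform equals $F_{\sigma\sigma'}(s)|p|^{-1/2-is}$ on the half-line
$\R_{\sigma'}$, where $\sigma\sigma'$ is the product of the signs and
\begin{equation}
F_\pm(s)=\Gamma(\tfrac12+is)\,(\pm2\pi i)^{-1/2-is}\,.
\end{equation}
The inverse transform has the conjugate coefficients. With
$t=1/(1+e^{-2\pi s})$, the identity $|\Gamma(\frac12+is)|^2=\pi/\cosh\pi s$
gives
\begin{equation}
|F_+|^2=t\,,\qquad |F_-|^2=1-t\,,\qquad (F_+\bar F_-)^2=t(t-1)\,.
\end{equation}

As a map from positions in $\R_{\sigma_0}$ to momenta in
$\R_{\sigma_{L-1}}$, the operator $W$ is therefore multiplication by
\[
D^{-iLs}F_+^L\prod_{j=0}^{L-2}\bar F_{\sigma_j\sigma_{j+1}}
=\frac{D^{-iLs}\,t^{L-k}(t-1)^k}{\bar F_\rho}\,,\qquad
\rho=\sigma_0\sigma_{L-1}\,.
\]
For $k=0$ this does not decay as $s\to+\infty$. In that case we separate
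from $W$ the operator $P_{\sigma_0}\mathcal D^LQ_{\sigma_0}$, whose
multiplier is $D^{-iLs}F_+$ and whose kernel is $D^{L/2}e^{-2\pi iD^Lpq}$.
Its contribution to (\ref{corner}) is
\begin{equation}
D^{L/2}\!\int_0^Ne^{-2\pi i\Delta u}\log\frac Nu\,du
=\frac{D^{L/2}}{2\pi i\Delta}
\big[\log(2\pi i\Delta N)+\gamma+O(1/N)\big],
\label{free}
\end{equation}
where $\gamma$ is Euler's constant.

What is left, for any $k$, has the multiplier $\omega=m/\bar F_\rho$, with
\begin{equation}
m(s)=D^{-iLs}\big[t^{L-k}(t-1)^k-\delta_{k0}\,t\big]\,.
\end{equation}
The function $\omega$ is of Schwartz class, and
$|\omega|\le L|F_+F_-|=L/(2\cosh\pi s)$. The corresponding kernel is
$w(|pq|)$, where
\[
w(u)=\frac1{2\pi}\int\omega(s)\,u^{-1/2-is}ds\,,\qquad
|w^{(n)}(u)|\le CL\,u^{-n-1/2}\quad(n\le2)\,.
\]
Since $u^{1/2}w(u)$ is a Schwartz function of $\log u$, this kernel is
square integrable on bounded rectangles. Its contribution to (\ref{corner})
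is thus
\[
\int_0^1\!dq\int_0^N\!dp\;w(pq)\,e^{2\pi i\rho pq}
=\int_0^Nw(u)\,e^{2\pi i\rho u}\log\frac Nu\,du\,.
\]

Two integrations by parts show that extending the last integral to infinity
changes it by $O(LN^{-3/2})$. In the extended integral we insert
$e^{-\tau u}$, with $\tau>0$, and integrate first over $u$. With
$z=\tau-2\pi i\rho$,
\[
\int_0^\infty u^{-1/2-is}e^{-zu}\log\frac Nu\,du
=\Gamma(\tfrac12-is)\,z^{-1/2+is}
\Big[\log(Nz)-\frac{\Gamma'}{\Gamma}(\tfrac12-is)\Big].
\]
The factor before the bracket is uniformly bounded and tends to
$\bar F_\rho$ as $\tau\to0$. Dominated convergence and (\ref{free}) now give
\begin{equation}
T_N[X^\infty,Y^\infty]\simeq a_\eps\log N+c_\eps\,,
\label{vertex}
\end{equation}
where
\begin{align}
a_\eps&=\delta_{k0}\frac{D^{L/2}}{2\pi i\Delta}
+\frac1{2\pi}\int_{-\infty}^\infty m(s)\,ds\,,\label{aint}\\
c_\eps&=\delta_{k0}\frac{D^{L/2}}{2\pi i\Delta}
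\big[\gamma+\log(2\pi i\Delta)\big]\nonumber\\
&\quad+\frac1{2\pi}\int_{-\infty}^\infty m(s)
\Big[\log2\pi-\frac{i\pi\rho}2
-\frac{\Gamma'}{\Gamma}(\tfrac12-is)\Big]ds\,.\label{c}
\end{align}

In (\ref{aint}) we take $t$ as the variable, so that $ds=dt/[2\pi t(1-t)]$
and $D^{-iLs}=t^{-i\lambda}(1-t)^{i\lambda}$. For $k\ge1$ this gives
\[
a_\eps=\frac{(-1)^k}{4\pi^2}
\int_0^1t^{L-k-1-i\lambda}(1-t)^{k-1+i\lambda}\,dt\,,
\]
which is (\ref{agamma}). For $k=0$ the integral is a difference of two beta
functions, by continuity from ${\rm Re}(i\lambda)>0$. The subtracted one is
$\Gamma(1-i\lambda)\Gamma(i\lambda)/4\pi^2=D^{L/2}/(2\pi i\Delta)$. It
cancels the first term of (\ref{aint}), and (\ref{agamma}) holds again.

By (\ref{face}), (\ref{U}) and (\ref{vertex}), the limits (\ref{d}) exist
and
\[
T_N[X^\infty,Y^B]\simeq a_\eps\log N+d^{\,\beta}_\eps\,,\qquad
T_N[X^B,Y^\infty]\simeq a_\eps\log N+d^{\,\alpha}_{\bar\eps}\,.
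\]
Substitution in (\ref{three}) completes the proof of (\ref{main}). The same
steps, with $X^V,Y^V$ in place of $X^B,Y^B$, show that the vertex integral
is $\simeq a_\eps\log N+{\rm const}$, as was also predicted in
Ref.~\cite{TVS}. Table~\ref{table} compares (\ref{aprod}) with the five
coefficients reported there.

\begin{table}[ht]
\caption{Real and imaginary parts of $a_\eps$ for $D=2$. The last two
columns are quoted from Ref.~\cite{TVS}, with its error estimates in square
brackets.}
\label{table}
\begin{center}\footnotesize
\begin{tabular}{|c|c|c|c|}\hline
$\eps$ & Eq.~(\ref{aprod}) & vertex integral \cite{TVS}
 & fit to the traces \cite{TVS}\\ \hline
$(0)$ & $(0,-0.22508)$ & $(0,-0.22508)$ & $(0,-0.2251[1])$\\
$(0,0)$ & $(-0.02341,-0.10610)$ & $(-0.02341,-0.1061)$
 & $(-0.0234[2],-0.106[1])$\\
$(1,0)$ & $(-0.02341,0)$ & $(-0.02341,0)$ & $(-0.0232[2],0.0001[2])$\\
$(0,0,0)$ & $(-0.03192,-0.06079)$ & $(-0.0318[3],-0.0607[2])$
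 & $(-0.0313[3],-0.0609[5])$\\
$(0,0,1)$ & $(-0.01064,0.00352)$ & $(-0.01064[1],0.00352[3])$
 & $(-0.01055[10],0.00350[5])$\\ \hline
\end{tabular}
\end{center}
\end{table}

The total coefficient $A_L=\sum_\eps a_\eps$ can also be found. There are
$2\binom L{2k}$ corner symbols with a given $k$. With $y=e^{-\pi s}$, so
that $t=1/(1+y^2)$,
\[
\sum_k2\binom L{2k}t^{L-k}(t-1)^k=(1+iy)^{-L}+(1-iy)^{-L}\,.
\]
Replace $i\lambda$ by $z$, with $0<{\rm Re}\,z<\frac12$. All the beta
integrals then converge, and their sum is
\[
\frac1{2\pi^2}\sum_\pm\int_0^\infty\frac{y^{2z-1}\,dy}{(1\pm iy)^L}
=\frac{\cos\pi z}{\pi^2}\,\frac{\Gamma(2z)\,\Gamma(L-2z)}{(L-1)!}\,.
\]
Continuing to $z=i\lambda$ we get
\begin{equation}
A_L=\frac{D^{L/2}}{\pi i\,(D^L-1)}
\prod_{j=1}^{L-1}\Big(1-\frac{iL\log D}{\pi j}\Big)\,.
\label{AL}
\end{equation}

\section{Concluding remarks}

Summing (\ref{main}) over the $D^L$ symbols only changes the constant $C$.
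The trace formula of the baker's map is therefore
\begin{equation}
\Tr B^L=\frac{D^{L/2}}{D^L-1}\sum_{\eps\ {\rm regular}}e^{2\pi iNS_\eps}
+A_L\log N+\sum_\eps b_\eps+O\big(C^L\E(N)\big)\,.
\end{equation}
At fixed $L$ the remainder is $O(N^{-1}\log^{L-1}N)$. Appendix B shows that
the power of $N$ cannot be improved in general. For $L\le c\log N$ the
remainder is at most $N^{-1+c\log[C(1+1/c)]}$, and the exponent is as close
to $-1$ as we wish when $c$ is small.

The coefficient (\ref{AL}) never vanishes, whereas the periodic orbit sum is
bounded in $N$. Hence every trace is eventually dominated by its boundary
term. Ref.~\cite{TVS} ended by asking whether the agreement with periodic
orbit theory deteriorates at large $N$. For the traces it does, at every
period. Our result does not decide the same question for individual
eigenvalues, which involve times of order $N$.

Ref.~\cite{TVS} also raised the dependence of the coefficients on the
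quantization. Within the family considered here, $a_\eps$ is independent of
the boundary phases, and $b_\eps$ is a function of $\alpha$ plus a function
of $\beta$. Other schemes, such as the optical baker, are not covered. Open
maps obtained by deleting blocks of $B$ are covered, since (\ref{main})
holds symbol by symbol. If the first and last blocks are both kept, their
logarithmic term is again $A_L\log N$.

Finally, with $\kappa=\pi^{-1}\log D$, Stirling's formula gives for large
$L$
\begin{equation}
|A_L|\sim\frac{r_D^{\,L}}{(1+\kappa^2)^{1/4}\sqrt{2\pi^3\kappa L}}\,,
\qquad r_D=\sqrt{1+\kappa^2}\;e^{-\kappa\arctan\kappa}\,.
\end{equation}
The boundary term thus decays by a factor $r_2\approx0.976$ per step,
against $2^{-1/2}$ for an ordinary hyperbolic point. For open maps that
retain the corner, Ermann \cite{ERM} finds numerically a leading resonance
whose modulus grows slowly with $N$ and reaches $0.971$ at $N=2^{26}$. This
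suggests that its limit is $r_2$, but we have not proved it.

\appendix
\section*{Appendix A}

Here we prove the estimates (N) and (R). For a function $\Theta$ that is the
Fourier transform of a finite measure, let $\|\Theta\|$ be the total
variation of that measure. This norm is submultiplicative, and it does not
increase under linear substitutions or when variables are frozen. The
functions $\psi_\delta$ and $\tilde\psi_\delta$ have norm at most $C$, and
their derivatives have norm at most $C/\delta$. Since $1/\delta\le C^L$, the
functions $f$ of a non-stationary weight and their first derivatives have
norm at most $C^L$.

\medskip\noindent\emph{Paths with two frozen coordinates.}
Freeze one position $q_j$ and one momentum $p_l$. Integrate each of the
other $2L-2$ variables over an interval in $[-1,1]$, with an elementary
measure. We claim that
\begin{equation}
\Big|N^{L-1}\int\Theta\,e^{-2\pi iN\p\cdot\A\q}\Big|
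\le C^L\|\Theta\|\Big(1+\frac{\log N}L\Big)^{L-1}.
\label{chain}
\end{equation}
By linearity we may assume that $\Theta$ is a plane wave and that each
measure is either Lebesgue measure or $d\mu^\theta$. The integration over
$p_i$, with one factor $N$, gives a kernel $K(u)$ in the variable
$u=q_{i+1}-Dq_i+{\rm const}$. It satisfies $|K|\le3N$ and has one of the
forms
\[
K(u)=\frac{e^{i\varphi_1u}-e^{i\varphi_2u}}{2\pi iu}\,,\qquad
K(u)=\frac{e^{i\varphi_1u}-e^{i\varphi_2u}}{2i\sin\pi u}\,,
\]
with $\varphi_1,\varphi_2$ real.

Let $r\ge2$ and $1/r+1/r'=1$, and let $\langle u\rangle$ be the distance
from $u$ to $\Z$. Since $|K|\le CN/(1+N\langle u\rangle)$, the $L^{r'}$ norm
of $K$ in either position variable is at most $CrN^{1/r}$.

Moreover, $K$ defines an operator of norm at most $Cr$ on $L^r$, in either
direction. Indeed, let $H(u)=u/(u^2+N^{-2})$. On the range of $u$, which has
length at most $2D+2$, the kernel is a combination of a bounded number of
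terms $e^{i\varphi u}H(u-n)$, plus an error
\[
O\big(1+N(1+N\langle u\rangle)^{-2}\big)\,.
\]
The error has bounded integrals in each variable, so it is a bounded
operator by Schur's test. Identifying functions on a grid with step
functions moves $u$ by $O(1/N)$, which produces an error of the same type.
Finally, convolution with $H/\pi$ on $L^r(\R)$ is convolution with a Poisson
kernel followed by the Hilbert transform. The norm of the latter is
$\cot(\pi/2r)\le r$ for $r\ge2$ \cite{PIC}.

The frozen momentum contributes only factors of modulus one. The integral
therefore factorizes into two chains, $q_j,q_{j+1},\dots,q_l$ and
$q_j,q_{j-1},\dots,q_{l+1}$, with $L-1$ kernels in all. In each chain we use
H\"older's inequality for the kernel next to $q_j$, and the operator bound
for the others. This gives $C^Lr^{L-1}N^{2/r}$. The choice $r=2+(\log N)/L$
makes $N^{2/r}\le e^{2L}$ and proves (\ref{chain}).

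\medskip\noindent\emph{Proof of (N).}
If $\nu$ is elementary and $\xi$ is not one of its Poisson integers, then
\begin{equation}
e^{-2\pi iN\xi q}\,d\nu(q)
=\frac1N\,d\big[h(\tau,\xi)\,e^{-2\pi iN\xi q}\big]\,.
\label{primitive}
\end{equation}
Here $\tau+\frac12$ is the fractional part of $Nq-\theta$, and
\[
h=\frac{i}{2\pi\xi}\quad\mbox{for }dq\,,\qquad
h=\frac{i\,e^{2\pi i\xi\tau}}{2\sin\pi\xi}\quad\mbox{for }d\mu^\theta\,.
\]
For $d\mu^\theta-dq$ we take the difference, which is smooth at $\xi=0$.

We need $h$ only for $|\xi|\le D+1$ and at distance at least $\delta$ from
the Poisson integers. Cut it off smoothly outside this set, on the scale
$\delta/2$. The inequality $\|h\|\le C(\|h\|_{L^2}+\|h'\|_{L^2})$ shows that
$h$ and $\partial_\xi h$ then have norm at most $C\delta^{-3}\le C^L$,
uniformly for $|\tau|\le\frac12$.

Take one term of $X$, with function $f$ and index $l$, and one term of $Y$,
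with function $g$ and index $j$. Integrate by parts once in $q_j$, using
(\ref{primitive}) with $\xi=(\A^t\p)_j$. Then integrate by parts once in
$p_l$, using the corresponding function $h_1$ at $\xi=(\A\q)_l$. Each step
gives two endpoint terms and one ordinary integral over a bounded interval.

We obtain $N^{-2}$ times nine terms. In each of them $(q_j,p_l)$ is
integrated against a measure of mass at most four. For fixed $(q_j,p_l)$,
what remains is an integral of the type (\ref{chain}), with amplitude
\[
\Theta=(\partial_{q_j}^{\,a}f)\;h_1\big(\tau_1,(\A\q)_l\big)\;
\partial_{p_l}^{\,b}\big[g\;h\big(\tau,(\A^t\p)_j\big)\big]\,,
\qquad a,b\in\{0,1\}\,.
\]
The numbers $\tau,\tau_1$ depend only on the frozen variables, so
$\|\Theta\|\le C^L$. Hence
\[
|T_N[X,Y]|\le C^L\,N^L\,N^{-2}\,N^{1-L}
\Big(1+\frac{\log N}L\Big)^{L-1}=C^L\E(N)\,.
\]

\medskip\noindent\emph{Proof of (R).}
We may assume that $\eps$ is regular. Poisson's formula reads
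\[
d\mu^\beta(\q)=\sum_{\M\in\Z^L}
e^{2\pi i(N\M\cdot\q-\beta\sum_jM_j)}\,d\q\,.
\]
Put $\p^\M=(\A^t)^{-1}\M$, and let $\hat\psi$ be the Fourier transform of
$\psi$. In the variables $\A(\q-\q^*)$ the position integral factorizes. The
term $\M$ of $T_N[X^R,g(\p)\,d\mu^\beta]$ becomes
\begin{equation}
\frac{D^{L/2}}\Delta\sum_\p\zeta_\M\,g(\p)\,
\Omega\big(N(\p-\p^\M)\big)\,,\qquad
\Omega({\bf y})=\prod_j\delta\,\hat\psi(\delta y_j)\,,
\label{termM}
\end{equation}
with $|\zeta_\M|=1$. When $\p^\M=\p^*$, comparison of the two forms of the
summand in (\ref{pathsum}) gives $\zeta_\M=e^{2\pi iNS_\eps}$.

For ${\bf y}$ running over any translate of $\Z^L$,
\begin{equation}
\sum_{\bf y}\Omega({\bf y})=1\,,\qquad
\sum_{|{\bf y}|\ge\delta N/(D+1)}|\Omega({\bf y})|\le\frac{C^L}N\,.
\label{tail}
\end{equation}
The first relation is Poisson's formula again. The second follows from the
bound $\sum_y\delta(1+|\delta y|)|\hat\psi(\delta y)|\le C$.

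The last assertion of (R) involves only the term $\M=0$, and follows at once
from (\ref{tail}). For $Y^B-Y^V$ we sum (\ref{termM}) over $\M\ne0$, with
$g=1_\Lambda$. For $Y^R$ we sum over all $\M$, with $g=\Phi(\p-\p^*)$. In
both cases $g=1$ within $\delta/(D+1)$ of $\p^*$. The term with
$\p^\M=\p^*$ is therefore $\G_\eps+O(C^L/N)$.

By Section 2, all the other points $\p^\M$ in the sum are at least $\delta$
away from the support of $g$. They fall into at most $\Delta$ classes modulo
$\Z^L$. Within one class, the vectors $N(\p-\p^\M)$ with $\p\in\Lambda$ are
distinct points of a single translate of $\Z^L$. By (\ref{tail}) these terms
add up to $O(C^L/N)$. The argument is symmetric in positions and momenta, so
(R) is proved.

\section*{Appendix B}

Here we evaluate (\ref{b}) for the first two traces, with $D=2$ and
$\alpha=\beta=\frac12$. The nonzero elements of (\ref{Binf}) are
\[
\langle x'|\mathcal B_\sigma|x\rangle
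=\frac{i\sigma\,(1+e^{i\pi\sigma x'})}{\sqrt2\,\pi\,(x'-2x)}\,,
\qquad\sigma x>0\,.
\]
They are unchanged when $\sigma$, $x$ and $x'$ all change sign. Hence
$b_\eps=2d_\eps-c_\eps$ for $L\le2$. Below, $x=n+\frac12$ and
$z=n'+\frac12$ are positive.

For $L=1$ the diagonal element is $a(1+i(-1)^n)/x$, with
$a=-i/(\sqrt2\pi)$. Thus $d=a(\gamma+\log4+i\pi/2)$, while
$c=a(\gamma+\log2\pi+i\pi/2)$. We get
\begin{equation}
b_{(0)}=\frac{\sqrt2}4-\frac i{\sqrt2\,\pi}\Big(\gamma+\log\frac8\pi\Big).
\end{equation}
This is the constant of Ref.~\cite{SAV}, as quoted in Eq.~(23) of
Ref.~\cite{LAK}. (In Appendix A of Ref.~\cite{TVS}, $\gamma$ is printed with
the opposite sign.)

This case also shows that the remainder can be of order $1/N$. Splitting
$1/\sin$ into its pole and a smooth part, and summing the two alternating
series, gives
\[
{\rm Re}\Tr B_{(0)}=\frac1{\sqrt2}\sum_{x<N/2}\frac{(-1)^n}{N\sin(\pi x/N)}
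=\frac{\sqrt2}4-\frac{(-1)^{N/2}}{2\sqrt2\,N}+O(N^{-2})\,.
\]

For $L=2$ the constant was left undetermined in Refs.~\cite{SAV,TVS}. Put
$\vartheta=\log(1+\sqrt2)$ and
\[
Z_{\mu\nu}=\sum_x\sum_z\frac{(-1)^{\mu n+\nu n'}}{(2x+z)(x+2z)}\,,
\qquad\mu,\nu\in\{0,1\}\,.
\]
In $Z_{00}$ we sum over $x\le R$, subtract $\frac13\log4\,\log R$, and let
$R\to\infty$. The matrix elements give
\begin{align*}
d_{(0,1)}&=-\frac{Z_{00}-Z_{11}-i(Z_{10}+Z_{01})}{2\pi^2}\,,\\
d_{(0,0)}&=-\frac{Z_{00}+Z_{11}+i(Z_{10}-Z_{01})}{2\pi^2}
+\frac16-\frac i{3\pi}(\gamma+\log4+\vartheta)\,.
\end{align*}
For the second line we first let the intermediate index run over all
half-integers, which gives the diagonal element
$-i(1+e^{i\pi x/2})/(3\pi x)$, and then subtract the negative indices. Note
that $Z_{11}$ cancels in the full trace.

Let $\ell_\mu(u)=\sum_x(-1)^{\mu n}e^{-xu}/x$, that is,
$\ell_0=\log\coth(u/4)$ and $\ell_1=2\arctan e^{-u/2}$. Partial fractions in
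$z$ give
\[
Z_{\mu\nu}=-\frac13\int_0^\infty
\big[\ell_\mu(u/2)-\ell_\mu(2u)\big]\,d\ell_\nu(u)\,,
\qquad(\mu,\nu)\ne(0,0)\,.
\]
An integration by parts shows that $Z_{10}=Z_{01}$. In $Z_{01}$ we use the
variable $y=\tanh(u/8)$ for the first term, which becomes a Frullani
integral, and $\phi=\ell_1$ for the second:
\begin{align*}
3Z_{01}&=\int_0^\infty\frac{\arctan(e^\vartheta y)
-\arctan(e^{-\vartheta}y)}y\,dy+\int_0^{\pi/2}\log\cos\phi\,d\phi\\
&=\pi\vartheta-\frac\pi2\log2\,.
\end{align*}

For $Z_{00}$ we insert $e^{-\eta x}$. As $\eta\to0$ the sum becomes
$Z_{00}-\frac13\log4\,(\gamma+\log\eta)+o(1)$. In the integral, the two
arguments in the bracket are increased by $\eta$. We split the range at
$u=u_0$, and let first $\eta$ and then $u_0$ tend to zero. The part $u<u_0$
gives $\frac13\log4\,\log(u_0/\eta)+o(1)$. With $y=\tanh(u/4)$, the other
part gives, up to $o(1)$,
\[
\frac13\int_{u_0/4}^1\log\frac{2(1+\sqrt{1-y^2})}{1+y^2}\,\frac{dy}y
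=\frac13\Big[\log4\,\log\frac4{u_0}+\frac12\log^22-\frac{\pi^2}{12}\Big].
\]
Therefore $3Z_{00}=\gamma\log4+\frac92\log^22-\pi^2/12$.

Both symbols have $m=4^{-is}t(t-1)$, and they have opposite values of
$\rho$. In (\ref{c}) we use
\[
-\frac{\Gamma'}\Gamma(\xi)=\gamma+\int_0^1\frac{v^{\xi-1}-1}{1-v}\,dv\,,
\qquad
\frac1{2\pi}\int y^{-is}\,t(t-1)\,ds=-\frac{\sqrt y\,\log y}{4\pi^2(y-1)}\,.
\]
The integral that remains is a dilogarithm,
\[
\int_0^1\Big[\frac{\log4v}{4v-1}-\frac{\log4}3\Big]\frac{dv}{1-v}
=-\frac13{\rm Li}_2(-3)\,,
\]
and we find
\[
c_{(0,0)}+c_{(0,1)}=\frac16-\frac i{3\pi}(\gamma+\log6\pi)
-\frac{2\log2}{3\pi^2}(\gamma+\log2\pi)+\frac{{\rm Li}_2(-3)}{3\pi^2}\,.
\]

The constant of the full trace is
$b=4(d_{(0,0)}+d_{(0,1)})-2(c_{(0,0)}+c_{(0,1)})$. Collecting the terms,
\begin{equation}
\Tr B^2=\frac43\,e^{4\pi iN/3}
-\Big(\frac{4\log2}{3\pi^2}+\frac{2i}{3\pi}\Big)\log N+b
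+O\Big(\frac{\log N}N\Big)\,,
\end{equation}
\begin{equation}
b=\frac49-\frac{4\log2}{3\pi^2}\Big(\gamma+\log\frac{8\sqrt2}\pi\Big)
-\frac{2\,{\rm Li}_2(-3)}{3\pi^2}
-\frac{2i}{3\pi}\Big(\gamma+\log\frac{16}{3\pi}\Big)\,.
\end{equation}
For $L\ge3$ we have not reduced the limits (\ref{d}) to known constants.

\end{document}
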